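\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Thermodynamic uniqueness of spherically symmetric metrics and their masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermodynamic derivations of spherically symmetric metrics start from a
chosen mass function or from second-order field equations. We show that
neither input is needed. We consider a metric theory of any finite
derivative order and require only that some mass obey the unified first law
on each spherically symmetric spacetime. This mass is then necessarily local,
and on static metrics it depends only on $r$ and $g^{rr}$. Where its
derivative with respect to $g^{rr}$ is nonzero, the adiabatic condition fixes
$g_{tt}$ in terms of $g_{rr}$ at every radius. If the theory has an action,
the first law holds if and only if the theory is quasi-topological in the
general sense, so that second-order spherical equations are a consequence of
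thermodynamics. If the field equations are smooth near the spaces of constant
curvature, the mass is the volume times a function of one curvature variable.
In four dimensions we prove that this function is linear. The Misner-Sharp
mass and the Schwarzschild metric, with a cosmological constant, are then the
only nontrivial possibility, and the Gong-Wang mass is excluded.
\end{abstract}
\maketitle

\section{Introduction}

Spherical symmetry is the setting in which the relation between gravity and
thermodynamics \cite{J1,Pad} is most explicit. It supplies a preferred time
direction, the Kodama vector \cite{kodama}, and in Einstein's theory a
preferred energy, the Misner-Sharp mass \cite{ms}. Hayward showed that this
mass obeys the unified first law \cite{hay}
\begin{equation}\label{ufl}
dM=A\Psi+w\,dV ,
\end{equation}
where $A$ and $V$ are the area and the areal volume of a sphere of symmetry,
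$\Psi$ is the energy supply and $w$ is the work density.

The reasoning can be reversed in order to obtain metrics. Zhang et al.\
considered
\begin{equation}\label{static}
ds^2=-f(r)dt^2+h(r)dr^2+r^2d\Omega^2 ,
\end{equation}
found $h$ by keeping $M_{ms}=r(1-h^{-1})/2$ constant, and found $f$ by
identifying two definitions of surface gravity \cite{zhang1,zhang2}.
Moradpour and Nasirimoghadam \cite{MN} replaced the second step by the first
law at the horizon. They also tried the Gong-Wang mass
$M_{gw}=r(1+h^{-1})/2$ \cite{gw}, which led them to
$f=h^{-1}=2M_{gw}/r-1$. Their condition on $f$ is imposed at a single radius,
however, and it is satisfied by $f=N^2/h$ for every positive function $N$
equal to one at the horizon. Later constructions start from the Komar mass
\cite{tan} or from an entropy function \cite{JA}. In each case a thermodynamic
potential is chosen in advance.

Much is known about theories in which Eq.~(\ref{ufl}) holds. They include the
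Lovelock theories \cite{maeda}. Mass functions also occur in two-dimensional
Horndeski theories, which describe the spherical sector of any Lagrangian
theory whose spherical equations are of second order \cite{KMT,CR}. Theories
that reduce to the so-called integrable subclass are known as general
quasi-topological gravities \cite{B1}. Their black holes obey the first law
\cite{B2}, and Borissova and Magueijo have recently established
Eq.~(\ref{ufl}) for them \cite{BM}. All of these results assume second-order
equations. For $f(R)$ gravity, on the other hand, a mass exists only on those
spacetimes which satisfy an integrability condition \cite{cai}. The closest
converse result known to us is due to Bueno, Hennigar and Murcia \cite{BHM},
who proved that a theory with a Birkhoff theorem is quasi-topological. They
work in $D\geq5$ dimensions, with Lagrangians that are power series in the
Riemann tensor and contain none of its derivatives. In four dimensions,
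polynomial Lagrangians of this kind give no new quasi-topological gravity
\cite{MM}, while non-polynomial ones give many \cite{BC,B1}.

Two questions therefore arise. Which masses, and which theories, are
compatible with the first law when the derivative order is unrestricted? And
does anything single out the Misner-Sharp mass and the Schwarzschild metric
among them?

The purpose of this paper is to answer both questions. We assume no formula
for the mass, and no entropy or surface gravity. We first derive the static
equations from Eq.~(\ref{ufl}) and energy-momentum conservation, without an
action. We then prove the converse of the result of Ref.~\cite{BM} for actions
of arbitrary finite order. Finally, we show that in four dimensions
Eq.~(\ref{ufl}), together with smoothness near constant curvature, forces the
Einstein equations in spherical symmetry. In this sector the first law thus
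replaces the second-order hypothesis of Lovelock's theorem \cite{love}. We
work in $D\geq4$ dimensions with $c=\hbar=1$ and mostly plus signature.

In the next section we state the assumptions and show that the mass is local.
We then treat static metrics, theories with an action, regular theories and
the four-dimensional case in turn. The conclusion of each derivation is stated
at its end, as Results I--IV. The last section summarizes them and describes
their limits.

\section{Quasi-topological and Schwarzschild solutions}

Wherever $dr\neq0$, a spherically symmetric metric can locally be written as
\begin{equation}\label{ef}
ds^2=q_{ab}dx^adx^b+r^2d\Omega^2
=-N^2\chi\,dv^2+2N\,dv\,dr+r^2d\Omega^2 .
\end{equation}
Here $d\Omega^2$ is the metric of the unit $(D-2)$-sphere, and $N>0$ and
$\chi=q^{ab}r_{,a}r_{,b}$ are functions of $v$ and $r$. We have $dV=A\,dr$ and
$V=rA/(D-1)$. Define
\begin{equation}
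L=\partial_r,\qquad K=\frac1N\partial_v,\qquad \nu=\partial_r\ln N,\qquad
J=K\chi,\qquad \psi=\frac{1-\chi}{r^2}.
\end{equation}
Then $K$ is the Kodama vector, and
\begin{equation}\label{frame}
q^{ab}=K^aL^b+L^aK^b+\chi L^aL^b,\qquad [K,L]=\nu K,\qquad
\nabla_aK^a=0,\qquad \nabla_aL^a=\nu ,
\end{equation}
where $\nabla_a$ is the connection of $q_{ab}$.

By a \emph{local scalar} we mean a smooth function of $v$, $r$, $N$, $\chi$
and finitely many derivatives of $N$ and $\chi$, which is invariant under
increasing reparametrizations of $v$. At a point $(v_0,r_0)$ this freedom is
exhausted by setting $v_0=0$ and $N(v,r_0)=1$, after which $K=\partial_v$
along $r=r_0$. Hence the local scalars are exactly the smooth functions of
finitely many of the variables
\begin{equation}\label{vars}
r,\qquad K^jL^k\chi,\qquad K^jL^k\nu\qquad (j,k\geq0),
\end{equation}
and these variables can be prescribed independently at a point. We let $r$ be
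any positive number and let $\psi$ range over an open interval $U$, possibly
the whole line. The other variables are unrestricted.

A \emph{theory} is a set of field equations ${\cal E}_{\mu\nu}[g]=T_{\mu\nu}$.
We require that on the metrics~(\ref{ef}) the tensor ${\cal E}_{\mu\nu}$ be
symmetric, spherically symmetric and identically conserved, and that its
components along $K$ and $L$ be local scalars. Every Lagrangian which is a
smooth covariant function of the Riemann tensor and finitely many of its
covariant derivatives gives such a theory, but we do not yet assume a
Lagrangian. Each metric is a solution for the source
$T_{\mu\nu}={\cal E}_{\mu\nu}[g]$, and from now on $T_{\mu\nu}$ denotes this
tensor. Following Ref.~\cite{hay}, put
\begin{equation}
w=-\tfrac12q^{ab}T_{ab},\qquad \Psi_a=T_a{}^br_{,b}+w\,r_{,a},\qquad
\omega=A\Psi+w\,dV .
\end{equation}
We say that the theory \emph{obeys the first law} if on every
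metric~(\ref{ef}), static or not, there is locally some function $M$ with
$dM=\omega$. Nothing is assumed about how $M$ depends on the metric.

The three components of $T_{ab}$ are encoded in the local scalars
\begin{equation}\label{abe}
a=\omega(L)=-AT_{KL},\qquad b=\omega(K)=A(T_{KK}+\chi T_{KL}),\qquad
e=AT_{LL},
\end{equation}
where we used $\nabla^ar=K^a+\chi L^a$. Conservation of $T_{\mu\nu}$ reads
\begin{equation}\label{cons}
\nabla^a(AT_{ab})=\frac{(D-2)A}{r}\,p_t\,r_{,b},
\end{equation}
with $p_t$ the transverse pressure. The $L$ component of this equation
determines $p_t$. Its $K$ component is
$\nabla_a(AT^{ab}K_b)=AT^{ab}\nabla_aK_b$. By Eq.~(\ref{frame}), the vector
$AT^{ab}K_b$ equals $bL-aK$, whose divergence is
$Lb+\nu b-Ka=d\omega(L,K)$. Moreover,
\begin{equation}
{\cal L}_Kq^{ab}=2\nu K^aK^b+\chi\nu(K^aL^b+L^aK^b)+JL^aL^b ,
\end{equation}
and $T^{ab}\nabla_aK_b=-\frac12T_{ab}{\cal L}_Kq^{ab}$. We get
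$d\omega(L,K)=-\nu b-\frac12Je$. The first law is therefore equivalent to the
identity
\begin{equation}\label{key}
2\nu b+Je=0 .
\end{equation}

Assume the first law from now on. We show that $M$ may be taken to be a local
scalar. We use the algebraic Poincar\'e lemma (Ref.~\cite{olver}, Sec.~5.4).
In two independent variables and on a star-shaped domain, it says the
following. If the coefficients of a one-form are smooth functions of the
coordinates and of finitely many derivatives of the fields, and the form is
closed for all fields, then it is the total differential of a function of the
same kind. With coordinates $(v,r)$ and fields $(\ln N,\psi)$ our domain is a
product of intervals, so the lemma gives such a function $M$ with $dM=\omega$.

It remains to check that $M$ is invariant. Let $X_\xi$ be the generator
$\xi(v)\partial_v-\xi'(v)N\partial_N$ of a reparametrization, extended to the
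derivatives of the fields. Since $\omega$ is invariant, $d(X_\xi M)=0$
identically, and so each $X_\xi M$ is a constant. It follows that
$X_{\xi'}M=[X_1,X_\xi]M=0$. Every smooth function of $v$ is a derivative, and
hence $M$ is invariant. Thus $M$ is a local scalar, unique up to an additive
constant, and
\begin{equation}\label{key2}
a=LM,\qquad b=KM,\qquad 2\nu\,KM+Je=0 .
\end{equation}

\subsection*{Static metrics}

Since $\nu$ and $J$ are independent variables, Eq.~(\ref{key2}) and continuity
give
\begin{equation}\label{KM}
KM=0\quad\mbox{whenever}\quad J=0 .
\end{equation}
Write $J_j=K^j\chi$, so that $J_0=\chi$ and $J_1=J$. Let $Z$ be the set on
which $J_j=0$ for all $j\geq1$. The operator $K$ annihilates $r$ and acts on
the other variables~(\ref{vars}) by raising $j$, so it commutes with
restriction to $Z$. Apart from $r$ and $\chi$, the variables on $Z$ are
$y_j=K^jy$, where $y$ runs over $L^{k+1}\chi$ and $L^k\nu$. On $Z$,
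Eq.~(\ref{KM}) becomes
\begin{equation}
\sum_{y,j}y_{j+1}\frac{\partial M}{\partial y_j}=0 .
\end{equation}
Suppose that $M|_Z$ depends on some $y_j$, and choose one with $j$ maximal.
Differentiation with respect to $y_{j+1}$ gives $\partial M/\partial y_j=0$ on
$Z$, a contradiction. Therefore
\begin{equation}\label{m}
M|_Z=m(r,\chi)
\end{equation}
for a smooth function $m$, whose partial derivatives we denote by $m_r$ and
$m_\chi$.

To find $e$ we also need the first derivatives of $M$ away from $Z$. Put
$M_j=(\partial M/\partial J_j)|_Z$, so that $M_0=m_\chi$. The chain rule gives
\begin{equation}\label{rec}
\frac{\partial(KM)}{\partial J_j}\Big|_Z=KM_j+M_{j-1}\qquad(j\geq1).
\end{equation}
For $j\geq2$ the left side vanishes by Eq.~(\ref{KM}). Since $M_j=0$ for large
$j$, downward induction gives $M_j=0$ for all $j\geq1$. The case $j=1$ then
gives $\partial(KM)/\partial J=m_\chi$ on $Z$. Differentiating the last
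relation in Eq.~(\ref{key2}) with respect to $J$, we obtain
\begin{equation}\label{e}
e|_Z=-2\nu m_\chi .
\end{equation}

If $N$ and $\chi$ depend only on $r$, the metric lies in $Z$ at every point,
so that $a=Lm$ and $b=0$. Where $\chi>0$ it takes the form~(\ref{static}) with
$f=N^2\chi$ and $h=1/\chi$. Its density and radial pressure are given by
$A\rho=a$ and $A(\rho+p_r)=\chi e$, and $\Psi=\frac12(\rho+p_r)dr$. We have
proved the following.

\medskip\noindent\textbf{Result I.} \emph{If a theory obeys the first law, its
mass is a local scalar. On static metrics it equals a function $m(r,h^{-1})$,
and the field equations are Eq.~(\ref{cons}) together with}
\begin{equation}\label{steq}
\frac{d}{dr}\,m(r,h^{-1})=A\rho,\qquad
-\frac{m_\chi}{h}\,\frac{d}{dr}\ln(fh)=A(\rho+p_r).
\end{equation}
\emph{On any interval where $m_\chi\neq0$, the adiabatic condition $\Psi=0$
forces $f=h^{-1}$, up to a constant rescaling of $t$. If also $w=0$, then $h$
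solves $m(r,h^{-1})={\rm const}$.}
\medskip

In particular, no admissible mass can depend on $f$ or on derivatives of $h$
on static metrics. For $m=M_{ms}$ and $m=M_{gw}$ we recover the two metrics of
Ref.~\cite{MN}, which are now seen to be the only ones.

The horizon law, assumed in Ref.~\cite{MN}, follows as well. At a zero $r_h$
of $\chi(r)$ the geometrical surface gravity \cite{hay} is
$\kappa_g=\frac12\nabla^a\nabla_ar=\chi'/2$, while
$Aw=a=m_r+m_\chi\chi'$. With $E=m(r_h,0)$ this gives
\begin{equation}\label{hor}
dE=\frac{\kappa_g}{2\pi}\,dS+w\,dV,\qquad dS=-4\pi m_\chi(r_h,0)\,dr_h .
\end{equation}
This is the formula found for quasi-topological theories in
Refs.~\cite{B2,BM}, and we see that it holds for every admissible mass. For
the Gong-Wang metric it gives $\kappa_g=-1/(4M_{gw})$ and $dS=-dA/4$. The
conflict between $\kappa_g$ and the first law reported in Ref.~\cite{MN} comes
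from omitting the factor $8\pi$ in the Einstein equations. With Newton's
constant equal to one, the Einstein source of that metric has
$w=1/(4\pi r^2)$, and $M_{ms}/r^2-4\pi rw$ is again $-1/(4M_{gw})$ at the
horizon.

\subsection*{Theories with an action}

Away from $Z$ the mass need not equal $m$. For example, take $M=m+\lambda J^2$
with $\lambda$ constant, and $e=-2\nu(m_\chi+2\lambda KJ)$. Then
Eq.~(\ref{key2}) defines a conserved tensor of higher order which obeys the
first law. We now show that an action excludes all such terms.

Suppose that the theory has a local action $I$ of finite order, normalized so
that $\delta I=\frac12\int NAT_{ab}\,\delta q^{ab}\,dv\,dr$ for compactly
supported variations of $q_{ab}$. Varying $N$ at fixed $\chi$ gives
$\delta q^{ab}=-(K^aL^b+L^aK^b)\delta N/N$, and hence $a=\delta I/\delta N$.
Let $a'[\eta]$ denote the linearization of $a$ under $\delta N=\eta$. The
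symmetry of the second variation says that
\begin{equation}
\int\eta\,a'[\zeta]\,dv\,dr=\int\zeta\,a'[\eta]\,dv\,dr
\end{equation}
for compactly supported $\eta$ and $\zeta$. Choose $\zeta=1$ near the support
of $\eta$. Since $a=\partial_rM$, the right side is
$\int\partial_r(M'[\eta])\,dv\,dr=0$. As $\eta$ is arbitrary, $a'[1]=0$ on
every metric. In other words,
\begin{equation}\label{shift}
a[N+c,\chi]=a[N,\chi]
\end{equation}
for every constant $c\geq0$.

This symmetry allows us to deform any metric into a static one without
changing $a$ at a given point. Let the point be $(0,r_0)$, and for $0<s\leq1$
define
\begin{equation}
N_s(v,r)=1-s+sN(sv,r),\qquad \chi_s(v,r)=\chi(sv,r).
\end{equation}
This is the metric $(N+c,\chi)$ with $c=(1-s)/s$, written in a rescaled
coordinate $v$. By Eq.~(\ref{shift}), and because $a$ is a scalar, the value
of $a[N_s,\chi_s]$ at $(0,r_0)$ does not depend on $s$. As $s\to0$, the pair
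$(N_s,\chi_s)$ tends with all its derivatives to $(1,\chi(0,r))$, which lies
in $Z$. By continuity,
\begin{equation}
a=m_r+m_\chi\,\partial_r\chi=Lm
\end{equation}
at the chosen point of the original metric. Thus $L(M-m)=0$ identically.

If $M-m$ depended on $N$, $\chi$ or their derivatives, we could choose such a
variable $y$ with the largest number of $r$ derivatives. Differentiating
$L(M-m)=0$ with respect to $\partial_ry$ would give
$\partial(M-m)/\partial y=0$, a contradiction. So $M-m$ depends at most on $v$
and $r$. It is independent of $r$ because $L(M-m)=0$, and of $v$ by
invariance. It vanishes on $Z$, and hence $M=m$ everywhere. Now
Eq.~(\ref{key2}) gives $b=m_\chi J$ and $e=-2\nu m_\chi$. These components are
summarized by
\begin{equation}\label{qt}
AT_{ab}=2m_\chi\left(\nabla_a\nabla_br-q_{ab}\nabla^c\nabla_cr\right)
-m_r\,q_{ab}.
\end{equation}
Indeed, the right side gives $\omega=m_rdr+m_\chi d\chi$, and it gives
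$e=-2\nu m_\chi$ because $L^aL^b\nabla_a\nabla_br=-\nu$.

Equation~(\ref{qt}) is the field equation of the integrable two-dimensional
Horndeski theory with generating function $m$ \cite{KMT,CR}, which is what
defines general quasi-topological gravity \cite{B1}. Conversely, it implies
$\omega=dm$, as shown in Ref.~\cite{BM}. We have therefore obtained a complete
characterization.

\medskip\noindent\textbf{Result II.} \emph{A theory with an action of any
finite order obeys the first law if and only if its spherically symmetric
equations have the second-order form~(\ref{qt}) for some $m(r,\chi)$. In that
case $M=m(r,\chi)$ on all spherically symmetric metrics.}

\subsection*{Regular theories}

So far $m$ is arbitrary, because we have only used the equations on
spherically symmetric metrics. A physical theory should also make sense for
small nonspherical perturbations of the maximally symmetric spaces. We call a
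theory \emph{regular} if it has the following property for each $\psi_0\in U$.
The orthonormal components of ${\cal E}_{\mu\nu}$ are smooth Lorentz covariant
functions of the components of the Riemann tensor and of finitely many of its
covariant derivatives, in a neighbourhood of the values which these take at
constant curvature $\psi_0$. Parity invariance is not required. All
Lagrangians that are polynomial, or just smooth, in the curvature and its
derivatives give regular theories.

Take a regular theory which obeys the first law, with or without an action.
The metric with $N=1$ and constant $\psi$ has constant curvature $\psi$, so
covariance gives $T_{\mu\nu}=-H(\psi)g_{\mu\nu}$ for some function $H$. Then
$a=AH$, that is, $\partial m/\partial r=AH(\psi)$ at fixed $\psi$. Hence $H$
is smooth and
\begin{equation}
m=VH(\psi)+B(\psi),\qquad m_\chi=-\frac{VH'+B'}{r^2},
\end{equation}
for some smooth function $B$. Now keep $\psi$ constant and take
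$N=\exp(\epsilon r^2/2)$. By Eq.~(\ref{steq}),
\begin{equation}
\rho+p_r=2\epsilon\chi\left(\frac{H'(\psi)}{D-1}+\frac{B'(\psi)}{rA}\right).
\end{equation}
This metric is smooth at its centre. For small $\epsilon\neq0$ and small $r$,
its curvature and curvature derivatives are close to those of constant
curvature. Regularity then requires $\rho+p_r$ to stay bounded as $r\to0$, and
so $B'=0$.

\medskip\noindent\textbf{Result III.} \emph{In a regular theory which obeys
the first law,}
\begin{equation}\label{VH}
m=VH(\psi)
\end{equation}
\emph{up to an additive constant, where $H(\psi)$ is the energy density that
supports the space of constant curvature $\psi$.}
\medskip

The Gong-Wang mass is $r-r^3\psi/2$, which is not of this form. It cannot be
the mass in Eq.~(\ref{ufl}) for any regular theory.

For $D\geq5$, Results II and III settle the case of Lagrangians polynomial in
the curvature and its covariant derivatives. Let $\ell(\psi)$ be the value of
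such a Lagrangian at constant curvature. A constant rescaling of the metric
shows that $H$ is proportional to $D\ell-2\psi\ell'$, so $H$ is a polynomial
with no term $\psi^{D/2}$. Every such polynomial is produced by the known
quasi-topological densities, which contain no derivatives of the curvature
\cite{BCHM,BHMM}. Covariant derivatives therefore add no new spherical
dynamics compatible with the first law.

\subsection*{Schwarzschild metric}

Let $D=4$ and fix $\psi_0\in U$. We show that $H''(\psi_0)=0$ by computing in
two ways the trace-free part $\widehat T_{\mu\nu}$ of the source of the
metrics
\begin{equation}\label{kottler}
N=1,\qquad \chi=1-\psi_0r^2-\frac{2\mu}{r}.
\end{equation}
We expand in $\mu$ at fixed $r$, with $1-\psi_0r^2>0$. Below,
$\sigma_{\mu\nu}=g_{\mu\nu}-q_{\mu\nu}$ is the angular part of the metric.

The first computation uses the first law. Here $\psi=\psi_0+z$ with
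$z=2\mu/r^3$. Equations~(\ref{steq}) and~(\ref{VH}) give
$\rho=-p_r=H-zH'$, and Eq.~(\ref{cons}) gives
$p_t-p_r=-\frac r2\,d\rho/dr=-\frac32z^2H''$. Therefore
\begin{equation}\label{first}
\widehat T=-\frac{3\mu^2}{r^6}\,H''(\psi_0)\,(\sigma-q)+o(\mu^2).
\end{equation}

The second computation uses only regularity. The metrics~(\ref{kottler})
satisfy $R_{\alpha\beta}=3\psi_0g_{\alpha\beta}$. On such a space let $C_k$ be
the totally symmetrized $k$th covariant derivative of the Weyl spinor. It has
type $(k+4,k)$, where the entries count symmetric unprimed and primed indices.
By Penrose's theorem on exact sets of fields \cite{penrose,PR}, the $C_k$ can
be prescribed independently at a point, and all covariant derivatives of the
curvature there are covariant polynomials in the $C_k$, their conjugates
$\bar C_k$, and $\psi_0$. On these Einstein spaces $\widehat T$ is therefore a
smooth covariant function of finitely many $C_k$ and $\bar C_k$ near zero,
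with values of type $(2,2)$.

The Clebsch-Gordan rule determines the first terms of its Taylor expansion.
There is no constant or linear term, since neither a scalar nor any $C_k$ or
$\bar C_k$ has type $(2,2)$. A product $C_k\bar C_l$ could contain this type
only if $|k+4-l|\leq2$ and $|l+4-k|\leq2$, which is impossible. (This is the
familiar obstruction to a covariant stress tensor for a massless spin-two
field; compare Ref.~\cite{WW}.) A product $C_kC_l$ contains it, exactly once,
if and only if $|k-l|\in\{0,2\}$ and $k+l\geq2$. For $k\geq0$, let $P_k$ and
$Q_k$ be the parts of type $(2,2)$ of $C_{k+1}C_{k+1}$ and $C_{k+2}C_k$,
formed by contraction and symmetrization.

On the metric~(\ref{kottler}) the tensors $P_k$ and $Q_k$ are real. Indeed,
they are symmetric and rotationally invariant, so they are unchanged by a
reflection of the sphere. This reflection is an orientation-reversing
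isometry, and so it also exchanges them with their conjugates. Since
$C_k=O(\mu)$, we obtain a finite sum
\begin{equation}\label{second}
\widehat T=\sum_{k\geq0}(\alpha_kP_k+\beta_kQ_k)+o(\mu^2),
\end{equation}
with real coefficients that depend on $\psi_0$ but not on $r$ or $\mu$.

Next we find the dependence on $r$. The Weyl tensor $W$ of
Eq.~(\ref{kottler}) is $\mu r^{-3}$ times a fixed quadratic expression in $q$
and $\sigma$. To first order in $\mu$ its derivatives can be computed with the
connection at $\mu=0$. For this connection and $u_\alpha=\nabla_\alpha\ln r$,
\begin{equation}
\nabla_\gamma\sigma_{\alpha\beta}=-\nabla_\gamma q_{\alpha\beta}
=-u_\alpha\sigma_{\gamma\beta}-u_\beta\sigma_{\gamma\alpha},\qquad
\nabla_\alpha u_\beta=-\psi_0q_{\alpha\beta}+u^2\sigma_{\alpha\beta}
-u_\alpha u_\beta .
\end{equation}
In the static orthonormal frame the only component of $u_\alpha$ is
$u=(r^{-2}-\psi_0)^{1/2}$. Give $u$ weight one and $\psi_0$ weight two. By
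induction, the frame components of $\nabla^kW$ at first order are
$\mu r^{-3}$ times polynomials of weight $k$ in $u$ and $\psi_0$ with
numerical coefficients. At order $\mu^2$, therefore,
\begin{equation}\label{PQ}
P_k=\frac{\mu^2}{r^6}\left(u^{2k+2}P_k^0+\cdots\right),\qquad
Q_k=\frac{\mu^2}{r^6}\left(u^{2k+2}Q_k^0+\cdots\right).
\end{equation}
Here $P_k^0$ and $Q_k^0$ are numerical matrices, and the dots stand for lower
powers of $u$ multiplied by positive powers of $\psi_0$.

The matrices $P_k^0$ and $Q_k^0$ are linearly independent. To see this we may
put $\psi_0=0$, so that $W$ is the linearized Schwarzschild field on flat
space. It is static and purely electric, with electric part
$\partial_i\partial_j\phi$ in Cartesian coordinates, where $\phi=-\mu/r$. By
the linearized Bianchi identity, the derivatives of the Weyl spinor are
already totally symmetric. Hence $P_k$ and $Q_k$, being real, are nonzero
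multiples of the trace-free parts of
$\partial_\alpha\partial^kW\cdot\partial_\beta\partial^kW$ and
$\partial_\alpha\partial_\beta\partial^kW\cdot\partial^kW$, where the dot
contracts all suppressed indices. Up to a numerical factor these are the
purely spatial tensors
\begin{equation}
X_{ij}=\sum_n\partial_i\partial_n\phi\;\partial_j\partial_n\phi,\qquad
Y_{ij}=\sum_n\partial_i\partial_j\partial_n\phi\;\partial_n\phi ,
\end{equation}
where $n$ runs over all strings of $k+2$ spatial indices. Suppose that
$\alpha X+\beta Y$ is a multiple of the spacetime metric. Its $tt$ component
shows that the multiple is zero. The trace of $X$ is positive, while that of
$Y$ vanishes because $\phi$ is harmonic, so $\alpha=0$. Finally,
$\partial_n\phi$ is homogeneous of degree $-(k+3)$, so that
\begin{equation}
x^ix^jY_{ij}=(k+3)(k+4)\sum_n(\partial_n\phi)^2>0 ,
\end{equation}
and $\beta=0$ as well.

Now compare the coefficients of $\mu^2/r^6$ in Eqs.~(\ref{first})
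and~(\ref{second}), as $r$, and thus $u$, varies over an interval. The first
is constant in the static frame. If some pair $(\alpha_k,\beta_k)$ were
nonzero, then for the largest such $k$ the second would be a polynomial in $u$
of degree exactly $2k+2>0$. Hence all pairs vanish, and $H''(\psi_0)=0$.

Since $\psi_0$ was arbitrary, $H$ is affine on $U$. If it is constant, then
${\cal E}_{\mu\nu}$ is a fixed multiple of $g_{\mu\nu}$ on all static metrics,
and we call the theory trivial. Otherwise we can write
$H=(3\psi-\Lambda)/(8\pi G)$ with constants $G\neq0$ and $\Lambda$. This gives
the mass function of Einstein's theory. By Results I and II the mass function
determines the equations, and we reach our last conclusion.

\medskip\noindent\textbf{Result IV.} \emph{Let a nontrivial regular theory in
four dimensions, of any finite order, obey the first law. Then, up to an
additive constant in $M$,}
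\begin{equation}\label{final}
M=\frac1G\left[\frac r2(1-\chi)-\frac{\Lambda r^3}{6}\right],\qquad
{\cal E}_{\mu\nu}=\frac{G_{\mu\nu}+\Lambda g_{\mu\nu}}{8\pi G}
\end{equation}
\emph{on all static spherically symmetric metrics in its domain. The only such
metrics with $\Psi=0$ and $w=0$ are, up to a rescaling of $t$,}
\begin{equation}
f=h^{-1}=1-\frac{2GM}{r}-\frac{\Lambda r^2}{3},\qquad M={\rm const}.
\end{equation}
\emph{If the theory has an action, Eq.~(\ref{final}) holds on the
time-dependent spherically symmetric metrics as well.}
\medskip

The comparison of Eqs.~(\ref{first}) and~(\ref{second}) used only a
second-order Taylor expansion at one value $\psi_0$. It therefore also applies
to the four-dimensional non-polynomial theories with masses of the
form~(\ref{VH}) \cite{BC,BM}. However their spherical equations are extended
covariantly to general metrics, and whatever finite number of curvature
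derivatives is used, the extension cannot be twice continuously differentiable
near a space of constant curvature with $H''(\psi_0)\neq0$. For the Hayward
black hole, $H\propto\psi/(1-l^2\psi)$ with $l$ a length, this happens at
every $\psi_0$.

\section{Summary and concluding remarks}

We started from a conserved field equation of arbitrary finite order and asked
only that the unified first law hold for some mass. Conservation turned this
requirement into the identity~(\ref{key}). From it we found that the mass is
local and reduces to a function of $r$ and $g^{rr}$ on static metrics. Where
$m_\chi\neq0$, the adiabatic condition then determines $g_{tt}$ at every
radius, with no assumption about surface gravity or entropy. When there is an
action, we showed that the first law is equivalent to the quasi-topological
form of the spherical equations. Regularity near constant curvature reduced
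the mass to $VH(\psi)$, and in four dimensions to the Misner-Sharp mass with a
cosmological term. Of the two masses considered in Ref.~\cite{MN}, only the
Misner-Sharp mass can belong to a regular theory.

These results concern purely metric theories with local equations, and the law
in the form~(\ref{ufl}), with no integrating factor or entropy production
term. The law has to hold on time-dependent metrics even for our static
conclusions, since Eq.~(\ref{key}) is empty on a static metric. We imposed it
for all sources. If the equations are analytic in the
variables~(\ref{vars}), it is enough to impose it on a nonempty open set of
them, such as one defined by strict energy conditions. The first law does not
fix the values or signs of $G$ and $\Lambda$. Finally, Result IV cannot be
extended to all metrics. Adding the square of the Pontryagin scalar to the
Einstein-Hilbert Lagrangian gives a different regular theory with the same
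spherical equations, because that scalar vanishes in spherical symmetry.

\end{document}
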